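# Exact large-N charge response of the t-J model and its dependence on J

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge vertex and the density response of the SU(N) t-J model on the square lattice are derived from the exact ground state, with N and the volume tending to infinity in any order. For small J the result covers every doping δ. Above a doping $\delta_c\propto[J\ln(1/J)]^{1/3}$, which is determined exactly, the vertex equation of Zeyher and Kulić is proved to hold. Below $\delta_c$ it fails: the true response is its solution at $\delta_c$, multiplied by $\delta/\delta_c$. In the homogeneous phase we bound the J dependence of the static and dynamic response at all momenta. Below $\delta_c$ the long-wavelength screening depends strongly on J.

---

A potential coupled to the charge acts on the electrons of the t-J model through a vertex γ, which also fixes the density response D. Building on Ref. [2], Zeyher and Kulić [1] obtained γ in leading order of a 1/N expansion and found numerically that γ and D change little with J. This theory has since been rederived [3], supplemented by fluctuation corrections [4] and applied to cuprate plasmons [5]. All these calculations are formal expansions about an assumed homogeneous state. The assumption has been tested by linear stability analysis [3,6] and by comparing dimer, flux and uniform saddle points. Maxwell constructions between these indicate phase separation [7], as proposed earlier for N = 2 [8], but neither test excludes other states of lower energy. The rigorous work on the random phase approximation known to us concerns weakly interacting gases [9]. Here we determine the large-N ground state without any ansatz and derive its response. The main result is Eq. (26), with the phase boundary given by Eqs. (17) and (24).

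We use the Hamiltonian of Ref. [1] with t = 1, t′ = 0, J ≥ 0 and even N,

$$H=-\frac1N\sum_{ij,p}t_{ij}X_i^{p0}X_j^{0p}+\frac J{4N}\sum_{ij,pp'}t_{ij}X_i^{pp'}X_j^{p'p},\qquad X_i^{00}+\sum_{p}X_i^{pp}=\frac N2 .\tag{1}$$

Here $p,p'=1,\dots,N$, and $t_{ij}$ is the adjacency matrix of a square torus with $N_c$ sites. Represent the Hubbard operators by $X^{p0}=f_p^\dagger b$, $X^{pp'}=f_p^\dagger f_{p'}$, $X^{00}=b^\dagger b$. The variables $\beta_i=b_i/\sqrt N$ and $\hat\rho_{ij}=N^{-1}\sum_pf_{jp}^\dagger f_{ip}$ obey

$$N[\beta_i,\beta_j^\dagger]=\delta_{ij},\qquad N[\hat\rho_{ij},\hat\rho_{kl}]=\delta_{il}\hat\rho_{kj}-\delta_{kj}\hat\rho_{il}.\tag{2}$$

Up to a multiple of the particle number,

$$H=-N\sum_{ij}t_{ij}\Big(\beta_i\beta_j^\dagger\hat\rho_{ji}+\frac J4\hat\rho_{ji}\hat\rho_{ij}\Big).\tag{3}$$

By *the limit* we mean any sequence with $N,N_c\to\infty$ in which the particle number per site and spin component tends to $\frac12-q_0$, where $q_0=\delta/2$ and $0<\delta<1$. Lattice momenta are chosen to converge to $\mathbf q$.

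Let $\langle\cdots\rangle_0$ be the average over all ground states with the given particle number. For local operators $A,A'$, real time τ and Im z > 0, put

$$\Phi_{AA'}(\tau)=N\sum_je^{i\mathbf q\cdot j}\langle[A(\tau),A_j'^\dagger]\rangle_0,\qquad D_N^A(\mathbf q,z)=-i\int_0^\infty e^{iz\tau}\Phi_{A\hat\rho_{00}}(\tau)\,d\tau ,\tag{4}$$

where $A'_j$ is $A'$ translated by j. Thus $D_N^A$ is the exact linear response of A to a potential. The choice $A=\hat\rho_{00}$ gives the density response $D_N$. The electron density matrix $A_r=N^{-2}\sum_pX_0^{p0}X_r^{0p}$ gives the vertex.

Write $t(\mathbf k)=2(\cos k_x+\cos k_y)$, and let $\int$ without a differential denote the Brillouin zone average. Let P project on the Fermi sea $t(\mathbf k)>m$ of filling $\frac12-q_0$, so that $0<m<4$. Its nearest-neighbor element is κ, and the renormalized hopping is $\tilde t=q_0+J\kappa/2$. At fixed $\mathbf q$ define

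$$s=P(\mathbf k)-P(\mathbf k+\mathbf q),\qquad d=t(\mathbf k)-t(\mathbf k+\mathbf q),\qquad \sigma=t(\mathbf k)+t(\mathbf k+\mathbf q),$$

$$\mathcal K\psi(\mathbf k)=\int_{\mathbf k'}\Big[t(\mathbf k)+t(\mathbf k'+\mathbf q)-\frac J2t(\mathbf k-\mathbf k')\Big]\psi(\mathbf k'),\qquad \mathcal L=\tilde t\,d+s\mathcal K .\tag{5}$$

At zero temperature the vertex equation, Eq. (10) of Ref. [1], and the resulting density response are

$$\gamma=1+\mathcal K(\varphi\gamma),\qquad \varphi=\frac s{z-\tilde t d},\qquad D=\int\varphi\gamma=\int(z-\mathcal L)^{-1}s.\tag{6}$$

Below, c and C denote positive constants independent of δ, J and $\mathbf q$.

We first reduce the ground state to a classical problem, in the spirit of Ref. [10]. The $\hat\rho_{ij}$ have norm at most 1 and commute up to O(1/N). Along a subsequence, the averages of all polynomials in them therefore converge to the moments of a translation-invariant probability distribution of matrices ρ on $\mathbb Z^2$. These matrices satisfy $0\le\rho\le1$ and $x_i=\frac12-\rho_{ii}\ge0$. We call any such distribution an ensemble and denote its average by $\langle\cdots\rangle$. The trace per site, $\operatorname{tr}M=\langle M_{ii}\rangle$, is cyclic, and we put $\|M\|^2=\operatorname{tr}M^\dagger M$.

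A monomial that commutes with the constraints changes by $O(N^{-1/2})$ in norm if each $\beta_i$ and $\beta_i^\dagger$ is replaced by $(\frac12-\hat\rho_{ii})^{1/2}$, placed on the right. Its average thus tends to the ensemble average with $\beta_i=\sqrt{x_i}$. In particular, the energy per site and component tends to

$$\mathcal E=-\operatorname{tr}(tB\rho B)-J\langle Y_i\rangle,\qquad B=\operatorname{diag}\sqrt{x_i},\qquad Y_i=\frac14{\sum_j}'|\rho_{ij}|^2,\tag{7}$$

where the prime restricts j to the neighbors of i.

The limiting ensemble minimizes $\mathcal E$ at $\langle x_i\rangle=q_0$. To see this, take any competitor, restrict independent samples of it to large squares, and assemble many of them into a block-diagonal matrix on a larger square. By the law of large numbers, its energy and density can be made arbitrarily close to those of the competitor. A small admixture of a multiple of the unit matrix makes the density exact and all $\rho_{ii}<\frac12$.

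Now occupy each eigenvector of this matrix, with eigenvalue λ, in $N(\lambda+o(1))$ spin components. The variances of the $\hat\rho_{ij}$ are O(1/N), so projecting on the constraints changes the state by o(1). Tile the torus with such states, leave the remaining sites empty, and use the o(1) terms to match the particle number. Bonds between squares are negligible for large squares. The variational principle then proves the claim.

To minimize $\mathcal E$, split $h=m-t$ into its positive and negative parts, $h=h_+-h_-$. For a real field $W_i$, regarded as a diagonal matrix, define

$$K(W)=\operatorname{tr}h_+W\rho W+\operatorname{tr}h_-W(1-\rho)W .\tag{8}$$

This is a nonnegative quadratic form, and $K(W)\le\langle W_i^2\rangle\int|h|\le4\langle W_i^2\rangle$. Since $h_-=-hP$, it also has the local form

$$K(W)=\langle W_i^2K_i\rangle+\frac12\Big\langle{\sum_j}'\operatorname{Re}\rho_{ij}\,(W_i-W_j)^2\Big\rangle,\qquad K_i=\operatorname{Re}[h(\rho-P)]_{ii}.\tag{9}$$

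The homogeneous state has energy $E=-4q_0\kappa-J\kappa^2$, with $d\kappa/dq_0=-m/4$. Insert $t=m-h$ in Eq. (7) and subtract the tangent to E. For an ensemble of any density this gives

$$F\equiv\mathcal E-E-\frac{dE}{dq_0}\langle x_i-q_0\rangle=K(B)+m\langle(x_i-q_0)^2\rangle-J\langle G_i\rangle,\tag{10}$$

where $G_i=Y_i-\kappa^2+\frac12\kappa m(x_i-q_0)$. We need two forms of $G_i$:

$$G_i=Z_i-\frac\kappa2K_i=G_d-\zeta_i+\frac{\kappa m}2x_i,\tag{11}$$

$$Z_i=\frac14{\sum_j}'|\rho_{ij}-\kappa|^2,\qquad \zeta_i=\frac1{16}-Y_i,\qquad G_d=\frac1{16}-\kappa^2-\frac{\kappa mq_0}2 .$$

From $\rho^2\le\rho$ and $\rho_{ii}-\rho_{ii}^2\le\frac14$ it follows that

$$\sum_{l:\,|l-i|>1}|\rho_{li}|^2\le4\zeta_i .\tag{12}$$

Hence $\zeta_i\ge0$. Undoped dimer coverings attain $\zeta_i=0$, in agreement with Rokhsar's result at half filling [11].

F is linear in J and nonnegative at J = 0. The values of J for which F ≥ 0 in all ensembles therefore form an interval, whose upper end we call $J_c(\delta)$.

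For $J<J_c$, F is at least a positive multiple of $K(B)+m\langle(x_i-q_0)^2\rangle$. The only minimizer is then ρ = P. For $J>J_c$, mix a small weight ε of an ensemble with F < 0 into a homogeneous state, shifting the doping of the latter to keep $\langle x_i\rangle=q_0$. The shift costs only o(ε) in F, so the ground-state energy lies below E. Thus $J_c$ is the true boundary of the homogeneous phase. Dimers have $F=mq_0^2-JG_d$, so whenever $G_d>0$,

$$J_c\le J_M(\delta)\equiv mq_0^2/G_d .\tag{13}$$

A lower bound on $J_c$ follows from the inequality

$$\langle Z_i\rangle\le\Lambda K(1),\qquad\Lambda=C\ln^2(16/m)\ge1,\tag{14}$$

which requires only $0\le\rho\le1$. It is a lattice version of the positive-density Lieb–Thirring inequality. We follow the method of Ref. [12], keeping track of the van Hove singularity. With Q = 1 − P, write

$$\rho-P=\rho^+-\rho^-+M+M^\dagger,\qquad \rho^+=Q\rho Q,\quad\rho^-=P(1-\rho)P,\quad M=Q\rho P .$$

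Then $K(1)=\operatorname{tr}|h|(\rho^++\rho^-)$.

The density of states of $t(\mathbf k)$ obeys $\mathcal N(\epsilon)\le C\ln(16/|\epsilon|)$. The set $0<\pm h<u$ therefore has measure at most νu, with $\nu=C\ln(16/m)$. If $Q_u$ projects on $h>u$, the triangle inequality gives $(Q_u\rho Q_u)_{ii}^{1/2}\ge(\rho^+_{ii})^{1/2}-(\nu u)^{1/2}$. Squaring the positive part and integrating over u yields

$$\operatorname{tr}|h|\rho^+\ge\langle(\rho_{ii}^+)^2\rangle/6\nu\ge\langle|\rho_{ij}^+|^2\rangle/6\nu .$$

The same holds for $\rho^-$.

For M we have $MM^\dagger\le\rho^+$ and $M^\dagger M\le\rho^-$, so $\operatorname{tr}M^\dagger(|h|M+M|h|)\le K(1)$. Fix a bond vector a and let $\mathcal V$ be the matrix that retains only the entries $v_i=M_{i,i+a}$. Let $d\nu_v(\mathbf q)$ be the power spectrum of the field v, of total mass $\langle|v_i|^2\rangle$. The Schwarz inequality with weight $|h(\mathbf k)|+|h(\mathbf k+\mathbf q)|$ gives

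$$\langle|v_i|^2\rangle^2=|\operatorname{tr}(Q\mathcal VP)^\dagger M|^2\le\frac{K(1)}2\int\chi(\mathbf q)\,d\nu_v(\mathbf q),\qquad\chi(\mathbf q)=\int\frac sd .$$

It remains to show that the Lindhard function obeys

$$\chi(\mathbf q)\le C\ln^2(16/m).\tag{15}$$

Write $s/d=\int_0^1d\lambda\,\delta\big(m-\lambda t(\mathbf k)-(1-\lambda)t(\mathbf k+\mathbf q)\big)$ and put $u=|2\lambda-1|$. Then $\chi=\int_0^1\mathcal N_u\,du$, where $\mathcal N_u$ is the density of states at m of the band $2a_x\cos k_x+2a_y\cos k_y$, with $a_\alpha^2=1-(1-u^2)\sin^2(q_\alpha/2)$. It vanishes for $m>2(a_x+a_y)$. Otherwise it is the complete elliptic integral

$$\mathcal N_u=\frac{2\,\mathbf K(k)}{\pi^2\sqrt\Xi},\qquad 1-k^2=\frac{|m^2-\Delta^2|}\Xi,\tag{16}$$

with $\Delta=2|a_x-a_y|$ and $\Xi=\max\{16a_xa_y,\,4(a_x+a_y)^2-m^2\}\le16$.

Where $\mathcal N_u\neq0$ we have $a_xa_y\ge u\max(u,m/4)$. The ratio $\Delta/(1-u^2)\propto1/(a_x+a_y)$ is nonincreasing in u. Hence $|m-\Delta|\ge m|u^2-u_0^2|$, where $\Delta(u_0)=m$, or $u_0=0$ if there is no such point. Using $\mathbf K\le C\ln(4/\sqrt{1-k^2})$ we obtain

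$$\chi\le C\int_0^1\frac{\ln\big(16/(m|u-u_0|)\big)}{\sqrt{u\max(u,m/4)}}\,du .$$

By rearrangement, replacing $|u-u_0|$ with u/2 can only increase this integral. This proves Eqs. (15) and (14).

Equations (11) and (14) give $\langle G_i\rangle\le\Lambda K(1)$. The triangle inequality for $\sqrt K$ gives

$$\sqrt{q_0K(1)}\le\sqrt{K(B)}+2\sqrt{\langle(x_i-q_0)^2\rangle/q_0}.$$

Therefore $q_0K(1)\le[1+4/(mq_0)]\,F|_{J=0}$. Since $mq_0\le2$, we obtain for every doping

$$J_c(\delta)\ge\frac{mq_0^2}{6\Lambda}>0 .\tag{17}$$

We now show that at small doping the upper bound (13) is exact, so that no stripe, flux or other pattern preempts it. Take δ small from here through Eq. (24). Then $G_d$ is close to $\frac1{16}-4/\pi^4>0$, because $\kappa\to2/\pi^2$. Put $y_i=x_i/q_0$, let $\bar y_i$ be the nearer of 0 and 1, and define

$$V_i=(y_i-\bar y_i)^2,\qquad\Gamma=\Big\langle{\sum_j}'(y_i-y_j)^2\Big\rangle .$$

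We shall estimate in turn the gradient Γ, the sites with small y, and the remaining sites. The first two estimates use the matrix

$$R=hB\rho+h_-B=h_+B\rho+h_-B(1-\rho).\tag{18}$$

Its last two terms have orthogonal ranges. Since $h_\pm^2\le8h_\pm$, we get $\|R\|^2\le8K(B)$.

For the gradient we need a geometric fact. For all $\mathbf q\in[-\pi,\pi]^2$,

$$h_-(\mathbf k)\ge c|\mathbf q|\ \text{ and }\ h_+(\mathbf k+\mathbf q)\ge c|\mathbf q|\quad\text{on a set of measure at least }c|\mathbf q|.\tag{19}$$

For small $\mathbf q$, take a strip along the Fermi line near one of the points $(\pm\frac\pi2,\pm\frac\pi2)$, chosen so that $\mathbf q\cdot\nabla h\ge|\mathbf q|$. For the other $\mathbf q$ the statement follows by compactness from the case m = 0. There the Fermi sea is invariant under no nonzero translation, because κ ≠ 0.

The identity $h_+xh_-=(h_+B\rho)Bh_-+h_+B\,[h_-B(1-\rho)]^\dagger$ gives $\|h_+xh_-\|^2\le CK(B)$. By Eq. (19) the left side is at least $cq_0^2\int|\mathbf q|^5d\nu_y$. For an integer ℓ ≥ 1, the momenta $|\mathbf q|>1/\ell$ thus contribute at most $C\ell^3K(B)/q_0^2$ to Γ.

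The momenta $|\mathbf q|\le1/\ell$ contribute at most $C\ell^{-2}\sum_a\langle(y_{i+\ell a}-y_i)^2\rangle$. As $\bar y$ takes only two values,

$$\langle(\bar y_{i+\ell a}-\bar y_i)^2\rangle\le\ell\langle(\bar y_{i+a}-\bar y_i)^2\rangle\le C\ell(\langle V_i\rangle+\Gamma).$$

This contribution is therefore at most $C(\langle V_i\rangle+\Gamma)/\ell$. For all ℓ above a fixed constant we conclude that

$$\Gamma\le C\ell^3K(B)/q_0^2+C\langle V_i\rangle/\ell .\tag{20}$$

Next we show that a few holes on a site must spoil either its exchange or its kinetic energy. Take $l=i+(2,2)$. At m = 0, the Fourier series of $|t(\mathbf k)|=4|\cos\frac{k_x+k_y}2\cos\frac{k_x-k_y}2|$ gives $(h_-)_{li}=-8/(15\pi^2)$. So $|(h_-)_{li}|\ge c$ at small δ. Equation (18) reads

$$(h_-)_{li}\sqrt{x_i}=R_{li}-\sum_{l'}h_{ll'}\sqrt{x_{l'}}\,\rho_{l'i},$$

where $l'$ runs over l and its neighbors. All five sites occur in Eq. (12). With $S_i=\sum_{l'}|y_{l'}-y_i|$, the Schwarz inequality yields

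$$y_i\le C|R_{li}|^2/q_0+C\zeta_i(y_i+S_i).$$

Fix $\theta\le\frac12$ with $C\theta\le\frac12$, and use $C\zeta_iS_i\le\frac12\zeta_i(1+C^2S_i^2)$. For $y_i\le\theta$ this gives $y_i\le\zeta_i+C(|R_{li}|^2/q_0+S_i^2)$. Insert this in the second form of Eq. (11). Since $2G_d+\kappa mq_0/2\le\frac12$,

$$G_i\le G_d(1-y_i)^2-\tfrac12y_i+C\big(|R_{li}|^2/q_0+S_i^2\big)\qquad\text{if }y_i\le\theta.\tag{21}$$

The last term has average at most $C(K(B)/q_0+\Gamma)$.

For the remaining sites, fix a smooth function ϑ(y) rising from 0 at $y\le\theta/2$ to π/2 at $y\ge\theta$. Put

$$w=\sin^2\vartheta(y),\quad W=\sin\vartheta(2y),\quad\bar W=\cos\vartheta(2y),\quad U=(y-\theta W^2/8)^{1/2}.$$

By Eq. (9), $K(\sqrt y)-\frac\theta8K(W)-K(U)$ consists of bond terms only. They cancel on bonds with $y_i,y_j\le\theta/4$. On any other bond, $\sqrt y$, W and U vary by at most $C|y_i-y_j|$, because $U^2\ge y/2$ and $U^2$ is a Lipschitz function of y. Since $K(U)\ge0$, it follows that $K(W)\le C(K(B)/q_0+\Gamma)$.

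Now fill the hole-poor regions with the Fermi sea, by setting $\tilde\rho=W\rho W+\bar WP\bar W$. This matrix lies between 0 and 1. Its K(1) equals $K(W)+K(\bar W)|_{\rho=P}$, and the second term is at most CΓ by Eq. (9). Where $w_i>0$ we have $W_i=1$, so $|\tilde\rho_{ij}-\rho_{ij}|\le C|y_i-y_j|$. Applying Eq. (14) to $\tilde\rho$ gives $\langle w_iZ_i\rangle\le C\Lambda(K(B)/q_0+\Gamma)$. Moreover, $K(\sqrt w)\ge0$ and Eq. (9) give $\langle w_iK_i\rangle\ge-C\Gamma$. The first form of Eq. (11) now yields

$$\langle w_iG_i\rangle\le C\Lambda\big(K(B)/q_0+\Gamma\big).\tag{22}$$

Multiply Eq. (21) by $1-w_i$, average, and add Eq. (22). Since $wG_d(1-y)^2+\frac12(1-w)y\ge G_dV$,

$$\langle G_i\rangle\le G_d\langle(1-y_i)^2\rangle-G_d\langle V_i\rangle+C\Lambda\big(K(B)/q_0+\Gamma\big).$$

At $J=J_M$ the first term cancels $m\langle(x_i-q_0)^2\rangle$ in Eq. (10). Use Eq. (20) with ℓ a sufficiently large multiple of Λ, and note that $J_M/q_0^2=m/G_d$. The result is

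$$F\ge(1-C\Lambda^4m)K(B)+\tfrac12mq_0^2\langle V_i\rangle\qquad\text{at }J=J_M .\tag{23}$$

As δ → 0, $\Lambda^4m\to0$. Hence there is a $\delta_*>0$ such that for all $\delta\le\delta_*$

$$J_c(\delta)=\frac{m\delta^2}{\frac14-4\kappa^2-\kappa m\delta}=\frac{4\pi^6}{\pi^4-64}\,\frac{\delta^3}{\ln(1/\delta)}\,\big(1+o(1)\big).\tag{24}$$

The asymptotic form uses $q_0=\int_0^m\mathcal N(\epsilon)\,d\epsilon$ and $\mathcal N(\epsilon)\simeq\ln(16/\epsilon)/2\pi^2$.

For small enough $\delta_*$ the function (24) is increasing, because m increases and $dG_d/dq_0\le m^2q_0/8$. Denote its inverse by $\delta_c(J)$, with $\delta_c(0)=0$. Put $J_*=\inf_{\delta\ge\delta_*}J_c(\delta)$, which is positive by Eq. (17).

For $J<J_*$ the ground state is now known at every doping. If $\delta>\delta_c$, then $J<J_c(\delta)$ and ρ = P. If $\delta\le\delta_c$, form F with the reference doping $\delta_c$. A mixture of that Fermi sea with dimers has the required density and F = 0, so every minimizer has F = 0. Equations (23) and (20) then force $K(B)=\langle V_i\rangle=\Gamma=0$. Each sample is therefore either undoped or the Fermi sea of doping $\delta_c$. The mean density fixes the weight of the latter to be $\delta/\delta_c$.

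We turn to the response. Convergence of equal-time averages suffices here, because spectral positivity controls the dynamics. Let $A,A'$ be linear combinations of the $A_r$ and of $\beta_0^\dagger\beta_0=\frac12-\hat\rho_{00}$. By Eqs. (2) and (3), every derivative of $\Phi_{AA'}$ at τ = 0 is the average of a local polynomial. This polynomial commutes with the constraints and has N-independent coefficients. Its average therefore converges to the ensemble average of the corresponding iterated Poisson bracket.

In an undoped sample these brackets vanish. Indeed, A and A′ are quadratic in β and $\bar\beta$, time derivatives do not lower this degree, and the last bracket lowers the total degree by at most two.

In a metallic sample we use the classical equations of motion that follow from Eq. (3):

$$i\dot\rho=[\mathsf h,\rho],\qquad \mathsf h_{ij}=-t_{ij}\Big(\beta_i\bar\beta_j+\frac J2\rho_{ij}\Big),\qquad i\dot{\bar\beta}_i=\sum_lt_{il}\bar\beta_l\rho_{li}.$$

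They close on the gauge-invariant matrix $g_{ij}=\bar\beta_i\rho_{ij}/\bar\beta_j$:

$$i\dot g=[\Sigma,g],\qquad\Sigma_{ij}=\delta_{ij}\sum_lt_{il}g_{li}-t_{ij}\big(\tfrac12-g_{ii}\big)-\frac J2t_{ij}g_{ij}.\tag{25}$$

This Σ is the self-energy of Ref. [1], and $A_r=g_{r0}(\frac12-g_{00})$.

The point g = P is stationary. A variation $\delta g_{ij}=\int e^{i(\mathbf k+\mathbf q)\cdot i-i\mathbf k\cdot j}\psi(\mathbf k)$ obeys $i\dot\psi=\mathcal L\psi$. The nth bracket is thus the variation of A along $(-i\mathcal L)^n\psi$, where ψ is the bounded function generated by A′. For a potential, ψ = s. Since $\mathcal L$ is a bounded operator on bounded functions, the brackets grow at most exponentially with n.

In a ground state, the Lehmann representation shows that $i\dot\Phi_{AA}(\tau)$ is the Fourier transform of a positive measure. Its Taylor remainder of order 2n is therefore bounded by the 2nth moment times $\tau^{2n}/(2n)!$. Taking the limit first and then $n\to\infty$ proves convergence to the classical expression at every τ.

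Polarization extends this to $A\ne A'$. Positivity also bounds $\dot\Phi_{AA'}$ uniformly in τ, N and $N_c$, so the integral in Eq. (4) converges by dominated convergence. In the metal it is the variation of A along $(z-\mathcal L)^{-1}s=\varphi\gamma$, first for large Im z and then by analyticity.

The outcome is the same for every subsequence, and we arrive at the main result. *For all $\mathbf q$, all r and all Im z > 0,*

$$\boxed{\ \lim D_N=\frac\delta{\bar\delta}\,D\Big|_{\bar\delta},\qquad\lim D_N^{A_r}=\frac\delta{\bar\delta}\int\Big[q_0e^{i(\mathbf k+\mathbf q)\cdot r}-P_{r0}\Big]\varphi\gamma\,\Big|_{\bar\delta}\ }\tag{26}$$

*where D and the integrand are evaluated at doping $\bar\delta$ from Eq. (6). For $0\le J<J_*$ this holds at every $0<\delta<1$, with $\bar\delta=\max\{\delta,\delta_c(J)\}$. It also holds with $\bar\delta=\delta$ throughout the homogeneous phase $J<J_c(\delta)$, whether or not J is small.*

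Equation (26) fixes all Fourier coefficients of φγ, and hence the vertex on all particle-hole transitions.

The restriction on J matters at realistic parameters. The bound $\mathcal N(\epsilon)\ge\ln(16/\epsilon)/2\pi^2$ implies m < 0.19 at δ = 0.1 and m < 0.43 at δ = 0.2. With $\kappa\le2/\pi^2$, Eq. (13) gives $J_c(0.1)<0.03$ and $J_c(0.2)<0.26$. In particular, the curve for J = 0.2 and δ = 0.1 in Fig. 1 of Ref. [1] does not describe the large-N ground state.

We can now determine how the response depends on J. Let $\mathbf q\ne0$, put $\omega_{\mathbf q}=\kappa[4-t(\mathbf q)]$, and let $t*$ denote convolution with $t(\mathbf k)$. Under $\mathbf k\to-\mathbf k-\mathbf q$ the functions s and d are odd and σ is even. Directly from the definitions,

$$sd\ge0,\qquad\int sd=2\omega_{\mathbf q},\qquad t*s=\kappa d,\qquad\kappa d^2\le8\omega_{\mathbf q},\qquad0\le\int\psi\,(t*\psi)\le4\Big(\int|\psi|\Big)^2\tag{27}$$

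for real ψ.

Consider first the static response, defined by $z\to i0$ after the limit, at small δ and $J\le J_c$. On the support of s, the function $\psi=\varphi\gamma$ obeys $\tilde t|d|\psi+1+\mathcal K\psi=0$. Put $n=\int\psi$. The odd part of this equation is solved by $\psi_{\rm odd}=-ns/2q_0$. The solution is unique because $2J\chi<\tilde t$, by Eqs. (15) and (24). The even part then gives $-1/D(\mathbf q,0)=\min_{n=1}\mathcal A_J$, where, for even ψ supported with s,

$$\mathcal A_J=\tilde t\int|d|\psi^2+n\int\sigma\psi+\frac{\omega_{\mathbf q}}{2q_0}n^2-\frac J2\int\psi\,(t*\psi),\tag{28}$$

provided that this form is positive.

To verify positivity, note that $d^2-(\sigma-2m)^2=4|h(\mathbf k)h(\mathbf k+\mathbf q)|$ on the support of s. Equation (19) therefore gives $\int|s|(\sigma-2m)^2/|d|\le2(1-c)\omega_{\mathbf q}$. Completing the square in n and using the Schwarz inequality,

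$$\mathcal A_0\ge2mn^2+cq_0\int|d|\psi^2 .$$

Equations (15) and (27) give $|\mathcal A_J-\mathcal A_0|\le C\Lambda J\int|d|\psi^2$, which is small compared with $\mathcal A_0$. The static equation is thus uniquely solvable. Its solution is the limit of Eq. (6) along the imaginary axis, since $\mathcal K$ has finite rank and $|\varphi|\le s/(\tilde td)$ is integrable. Uniformly in $\mathbf q$,

$$\left|\frac{D(\mathbf q,0)}{D(\mathbf q,0)|_{J=0}}-1\right|\le C\frac J\delta\ln^2\frac1\delta\le C\delta^2\ln\frac1\delta .\tag{29}$$

Below $\delta_c$ the behavior is different. The trial function $\psi=s/(\chi d)$ gives $\mathcal A_0\to2m+q_0/\mathcal N(m)\le Cm$ as $\mathbf q\to0$. The homogeneous long-wavelength response is thus of order 1/m. By Eqs. (26) and (29), turning on a small J at $\delta<\delta_c(J)$ multiplies it by a factor of order

$$\frac{\delta\,m(\delta)}{\delta_c\,m(\delta_c)} .\tag{30}$$

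Up to logarithms this is $\delta^2J^{-2/3}$, which can be arbitrarily small.

Finally, consider the dynamics in the homogeneous phase at any doping. Equation (27) gives

$$\mathcal Ls=(q_0d-\omega_{\mathbf q})s,\qquad\int\mathcal L\psi=\int(q_0d+\omega_{\mathbf q})\psi,$$

so J cancels in both. A second application of $\mathcal L$ gives

$$\mathcal L^2s=(\Omega^2+q_0v)s,\qquad\int\mathcal L^2\psi=\int(\Omega^2+q_0v)\psi,\tag{31}$$

$$\Omega^2=\omega_{\mathbf q}^2+\frac{q_0}2\int\sigma sd,\qquad v=\tilde td^2+\omega_{\mathbf q}\sigma-\frac J2\,t*(sd).$$

The positive weight $-(2/\pi)\,\omega\operatorname{Im}D(\mathbf q,\omega+i0)$ on ω > 0 has the even moments $\int\mathcal L^{2n+1}s$. Its total mass is $\delta\,\omega_{\mathbf q}$, independent of J. After normalization, the mean of $\omega^2$ is

$$\overline{\omega^2}=\Omega^2+\frac{q_0}{2\omega_{\mathbf q}}\int sd\,v .$$

Its J-dependent part is $q_0J/4\omega_{\mathbf q}$ times the difference of $\kappa\int sd^3$ and $\int sd\,(t*sd)$. By Eq. (27), both lie between 0 and $16\omega_{\mathbf q}^2$.

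For the variance, Eq. (31) and the evenness of v give

$$\int(\mathcal L^2-\Omega^2)\mathcal L(\mathcal L^2-\Omega^2)s=q_0^2\Big[\tilde t\int sd\,v^2-\frac J2\int sv\,(t*sv)\Big]\le2q_0^2\tilde t\,\omega_{\mathbf q}\max v^2 .$$

Bounding v with Eq. (27), we obtain

$$\Big|\overline{\omega^2}-\overline{\omega^2}\big|_{J=0}\Big|\le2\delta J\omega_{\mathbf q},\qquad\sqrt{\operatorname{Var}\omega^2}\le8\Big(1+J+\frac{q_0}\kappa\Big)\sqrt{q_0\tilde t}\;\omega_{\mathbf q}.\tag{32}$$

At small doping and $\omega_{\mathbf q}\gg\delta$, the spectrum is therefore concentrated at the collective energy $\omega_{\mathbf q}$. The exchange shifts its root mean square frequency only by O(δJ).

In conclusion, the vertex equation of Ref. [1] gives the exact large-N response throughout the homogeneous phase. At small doping this phase ends exactly at the Maxwell line (24), and for small J the response at every doping is given by Eq. (26). The weak J dependence seen numerically becomes the bounds (29) and (32) inside the homogeneous phase, and it fails for long-wavelength screening below $\delta_c$. The proofs are for zero temperature and t′ = 0. The thresholds $\delta_*$ and $J_*$ are shown to be positive but have not been evaluated, and no claim is made about N = 2.
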